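\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rnz}{\R^{\times}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\kq}{\mathfrak{q}}
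\newcommand{\kz}{\mathfrak{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An equivariant Guillemin trace formula for transversally nondegenerate flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochs and Saratchandran extended Guillemin's trace formula to flows that commute with a proper, cocompact action of a group $G$. Their nondegeneracy condition excludes the families of periodic curves that continuous symmetries generate. We prove a more general trace formula. For the trace paired with class functions on $G$, it only needs nondegeneracy transverse to the orbits, and it is a locally finite sum over relative periodic orbits and relative equilibria. Stabilisers may jump in dimension, the vector field may vanish, and $G$ need not be unimodular. We show that this hypothesis holds for generic equivariant flows, and that it is necessary, because regularised traces diverge whenever it fails. For degenerate flows with clean periodic sets, we obtain an asymptotic expansion of these traces. We also show that the original formula converges for closed conjugacy classes, and can diverge for others.
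\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{The equivariant Guillemin trace formula}

Guillemin's trace formula \cite{Guillemin77} computes the flat trace of the pullback operators $\varphi_t^*$ of a flow on a compact manifold in terms of closed orbits. It is an equality of distributions in $t \in \Rnz := \R \setminus \{0\}$, and it underlies proofs of meromorphic continuation of dynamical $\zeta$-functions \cite{DZ16, GLP13}.

Hochs and Saratchandran \cite{HS25a} considered a unimodular group $G$ acting properly on a manifold $M$ with compact quotient, and a $G$-equivariant flow $\varphi$ generated by a vector field $u$ without zeroes. For $g \in G$ with unimodular centraliser $Z$, they defined a \emph{flat $g$-trace} by integrating over the conjugacy class of $g$. In the scalar case, their main result (Theorem 2.28 in \cite{HS25a}) reads
\begin{equation}\label{eq HS}
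\Tr_g^{\flat}(\varphi^*) = \int_{G/Z} \sum_{l \neq 0} \sum_{\gamma \in \Gamma_l^{hgh^{-1}}} \frac{T_{\gamma}\, \delta_l}{|\det(1-P_{\gamma}^{hgh^{-1}})|}\, d(hZ).
\end{equation}
Here $\Gamma_l^x$ is the set of flow curves with $\gamma(l) = x\gamma(0)$, modulo time shifts. The map $P^x_{\gamma}$ is induced by $x^{-1}\varphi_l$ on $T_{\gamma(0)}M/\R\gamma'(0)$, and $T_{\gamma}$ is the integral of a cutoff function over the image of $\gamma$. The hypothesis, called \emph{$g$-nondegeneracy}, is that all maps $1-P^g_{\gamma}$ are invertible. This formula is the basis of the equivariant Ruelle $\zeta$-function studied in \cite{HP25, HS25b}.

For groups of positive dimension, the hypothesis is restrictive. The group $Z$ permutes the curves in $\Gamma_l^g$, so $g$-nondegeneracy forces its orbits to be tangent to these curves. Suppose, for instance, that $G$ is compact and connected of rank at least two, and acts with finite stabilisers. Then all $Z$-orbits have dimension at least two. So for every $g$ and every flow, either the hypothesis fails or \eqref{eq HS} reads $0=0$. For other actions, every invariant vector field has a zero, and no flow qualifies.

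\subsection*{A trace formula over relative periodic orbits}

We replace the conjugacy class of $g$ by any \emph{conjugation family} $S$. This is a $G$-manifold with a density and an equivariant map to $G$. Our main result, Theorem \ref{thm main}, computes the flat trace along $S$ as a sum over orbits of $G \times \R$ in $M$. The family $S = G/Z$ gives \eqref{eq HS}, extended to vector fields with zeroes and to non-unimodular groups (Corollary \ref{cor g}).

For the family $S=G$, the trace is paired with a class function $f$ on $G$. The hypothesis then becomes \emph{transversal nondegeneracy}: whenever $\varphi_t(m) = xm$ with $t \neq 0$, the map $P^{\perp}$ induced by $x^{-1}\varphi_t$ on $T_mM/(\kg\cdot m + \R u(m))$ does not have $1$ as an eigenvalue. In the scalar case, the resulting measure on $\Rnz$ is (Corollary \ref{cor G})
\begin{equation}\label{eq intro main}
\sum_{\substack{\text{relative periodic}\\ \text{orbits }\cO}} \ \sum_{k \in \Z \setminus \{0\}} T_{\cO}\, c_{\cO}(kT_{\cO})\, \delta_{kT_{\cO}} \ + \sum_{\substack{\text{relative}\\ \text{equilibria }\cO}} c_{\cO}(t)\, dt.
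\end{equation}
Here $T_{\cO}$ is the primitive period of $\cO$ in $M/G$. For a point $m \in \cO$, the number $c_{\cO}(t)$ is the average of $f(x)/|\det(1-P^{\perp})|$ over the compact set of $x \in G$ with $\varphi_t(m) = xm$. The sums are finite on compact subsets of $\Rnz$, and they involve no cutoff function.

Four further results describe the range of validity of these formulas.
\begin{enumerate}
\item For every proper, cocompact action, a generic equivariant flow is transversally nondegenerate (Theorem \ref{thm generic}).
\item The hypotheses for $S=G$ and $S = G/Z$ cannot be weakened. If they fail at a single point, then the scalar trace regularised at scale $\eps$ grows at least like $\eps^{-1/2}$ (Theorem \ref{thm necessary}).
\item For degenerate flows with a clean periodic set, the regularised traces have a complete asymptotic expansion, with explicit leading terms (Theorem \ref{thm clean}). For a generic flow, this applies to the $g$-trace at all semisimple elements $g$ of a compact or linear reductive group (Proposition \ref{prop semisimple}).
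\item The integral in \eqref{eq HS} converges if the conjugacy class of $g$ is closed. Convergence is asserted in \cite{HS25a} for all $g$-nondegenerate flows, but Example \ref{ex diverge} shows that some further condition is needed.
\end{enumerate}
For degenerate flows that are not clean, we only obtain the lower bound in the second point.

\subsection*{Related work}

The description of the trace of a transversal family of maps as a $\delta$-density on its fixed point set is due to Guillemin and Sternberg (Chapter VI of \cite{GS77}). Their formula for flows on compact manifolds allows zeroes. Averaging over a group to gain transversality is the idea behind Atiyah's distributional index \cite{Atiyah74}. For compact groups, character-weighted sums over relative periodic orbits were derived at a formal level by Cvitanovi\'c and collaborators \cite{BBC15, ChaosBook}, and there are semiclassical analogues \cite{GU90, Weich14}. A Guillemin formula for Anosov actions of $\R^k$ on compact manifolds is Proposition 3.2 in \cite{GGW21}. We are not aware of an earlier proof of \eqref{eq intro main} for arbitrary stabilisers or for general proper actions, or of the converse in Theorem \ref{thm necessary}.

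For compact $G$, Theorem \ref{thm generic} is a consequence of Field's equivariant Kupka--Smale theorem \cite{Field80}. Our proof for proper actions adapts the idea of working on one orbit type at a time. Regularisation of flat traces by mollifiers is used in \cite{DZ16, GLP13}, and the clean condition is the one in the wave trace formula of Duistermaat and Guillemin \cite{DG75}. Lam \cite{Lam22} attached densities to clean families of closed geodesics in the non-equivariant setting. In Theorem \ref{thm clean}, densities of this kind occur in the coefficients of negative powers of $\eps$.

\section{Preliminaries and results}

\subsection{Conjugation families}

All manifolds and groups are second countable. Let $G$ be a Lie group, possibly discrete or with infinitely many components. Suppose that it acts smoothly and properly on an $n$-dimensional manifold $M$, and that $M/G$ is compact. We fix a $G$-invariant Riemannian metric, with distance $\dist$ and density $dm$. It is complete and has positive injectivity radius.

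Let $dx$ be a \emph{right} Haar measure on $G$, and put $\theta(x) := |\det \Ad(x)|$. Left translation by $y$ multiplies $dx$ by $\theta(y)$. The image of $dx$ under inversion is the left Haar measure $\theta(x)^{-1}dx$. We fix a \emph{cutoff function}, i.e.\ a nonnegative $\chi \in C_c^{\infty}(M)$ with $\int_G \chi(xm)\, dx = 1$ for all $m \in M$.

We will often divide densities. Let $D\colon V \to W$ be a linear map, and let $\alpha$ and $\beta$ be positive densities on $V$ and $\im D$. Then $\alpha/\beta$ is the density on $\ker D$ such that
\[
\alpha(e,e') = (\alpha/\beta)(e)\, \beta(De')
\]
whenever $e$ is a basis of $\ker D$ and $(e,e')$ is a basis of $V$. Applied to the derivative of a submersion, this gives the densities on the fibres for which Fubini's theorem holds.

In particular, let $H<G$ be a closed unimodular subgroup, with Haar measure $dh$. The quotient of $dx$ by the densities $dh$ on the cosets $xH$ is right $H$-invariant. So there is a density $d(xH)$ on $G/H$ such that, for Borel functions $F \geq 0$ and $y \in G$,
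\begin{equation}\label{eq quotient}
\int_G F(x)\, dx = \int_{G/H}\int_H F(xh)\, dh\, d(xH), \qquad y^*d(xH) = \theta(y)\, d(xH).
\end{equation}

\begin{definition}
A \emph{conjugation family} is a $G$-manifold $S$ with a smooth positive density $ds$ and a smooth map $j\colon S \to G$, such that for all $y \in G$ and $s \in S$,
\[
j(ys) = yj(s)y^{-1}, \qquad y^*ds = \theta(y)\, ds.
\]
It is \emph{proper} if $j$ is a proper map.
\end{definition}

\begin{example}
Let $g \in G$ have unimodular centraliser $Z$. Then $S = G/Z$, with $j(hZ) = hgh^{-1}$ and the density \eqref{eq quotient}, is a conjugation family. It is proper if and only if the conjugacy class of $g$ is closed, because a closed orbit is homeomorphic to the corresponding homogeneous space. Whenever we use the family $G/Z$, we assume that $Z$ is unimodular.
\end{example}

\begin{example}
The group $S = G$, with the conjugation action, the identity map and the left Haar measure $\theta(x)^{-1}dx$, is a proper conjugation family.
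\end{example}

\subsection{The flat $S$-trace}

Let $u$ be a $G$-invariant vector field on $M$, which may have zeroes. It is complete, and we denote its flow by $\varphi$. Let $E \to M$ be a $G$-equivariant vector bundle, and $\Phi$ a $G$-equivariant, fibrewise linear flow on $E$ over $\varphi$. Let $A \in \End(E)$ commute with $G$ and $\Phi$. The group $\hat G := G \times \R$ acts on $M$ by
\[
(x,t)\cdot m = x\varphi_{-t}(m),
\]
and on $E$ by $x\Phi_{-t}$. We give it the right Haar measure $dx\, dt$.

Fix a conjugation family $S$. Put $\hat S := S \times \Rnz$, with the density $dp := ds\, dt$. The group $\hat G$ acts on $\hat S$ via the action of $G$ on $S$. For $p = (s,t) \in \hat S$ we always write $x = j(s)$, and we set
\[
\Psi(p,m) := x^{-1}\varphi_t(m).
\]
The map $\Psi\colon \hat S \times M \to M$ is $\hat G$-equivariant. We study the operators on sections $\xi$ of $E$ given by
\[
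(xA\Phi_t^*\xi)(m) = Ax\Phi_{-t}\, \xi(\Psi(p,m)).
\]
Their Schwartz kernels together form a generalised section $K$ over $\hat S \times M \times M$.

The \emph{periodic set} is the closed, $\hat G$-invariant set
\[
\cF := \{(p,m) \in \hat S \times M;\ \Psi(p,m) = m\}.
\]
At $(p,m) \in \cF$, let $L\colon T_p\hat S \to T_mM$ and $P = T_m(x^{-1}\varphi_t)$ be the two partial derivatives of $\Psi$. Define
\[
D(\eta, v) := L\eta + (P-1)v, \qquad w(p,m) := \tr(Ax\Phi_{-t}|_{E_m}),
\]
for $\eta \in T_p\hat S$ and $v \in T_mM$. Let $\cO$ be the $\hat G$-orbit of $m$, so that $T_m\cO = \kg\cdot m + \R u(m)$. This space contains $\im L$ and is preserved by $P$. We write $P^{\perp}$ for the map induced by $P$ on $T_mM/T_m\cO$.

\begin{definition}
The flow $\varphi$ is \emph{$S$-nondegenerate} if $D$ is surjective at all points of $\cF$.
\end{definition}

\begin{lemma}\label{lem criterion}
Let $(p,m) \in \cF$.
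\begin{enumerate}
\item[(a)] The map $D$ is surjective if and only if $1-P^{\perp}$ is invertible and $\im L = T_m\cO$.
\item[(b)] If $S=G$, then $D$ is surjective if and only if $1-P^{\perp}$ is invertible.
\item[(c)] If $S = G/Z$, then $D$ is surjective if and only if $1-P$ is invertible on $T_mM/\R u(m)$.
\end{enumerate}
\end{lemma}

This lemma is proved in Subsection \ref{sec criterion}. It shows that $G$-nondegeneracy is the transversal nondegeneracy of the introduction. It also shows that $G/Z$-nondegeneracy is the $g$-nondegeneracy of \cite{HS25a} if $u$ has no zeroes. We use the latter term also when $u$ has zeroes.

\begin{proposition}\label{prop restr}
Suppose that $\varphi$ is $S$-nondegenerate. Then $\cF$ is a submanifold of dimension $\dim \hat S$, with tangent spaces $\ker D$. The wave front set of $K$ is disjoint from the conormal bundle of $\hat S \times \Delta(M)$, where $\Delta(M)$ is the diagonal. The fibrewise trace of the restriction of $K$ to $\hat S \times \Delta(M)$ is the measure $w\mu$ on $\cF$, where $\mu := (dp\, dm)/dm$ is the quotient density for the map $D$.
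\end{proposition}

This is proved in Subsection \ref{sec restr}. By a \emph{test function}, we mean a $G$-invariant, locally bounded Borel function on $\hat S$ that vanishes outside $S \times I$ for some compact $I \subset \Rnz$. Every $\psi \in C_c^{\infty}(\Rnz)$ is a test function, constant on $S$.

\begin{definition}
Let $\varphi$ be $S$-nondegenerate, and let $f$ be a test function. The \emph{flat $S$-trace} is given by
\begin{equation}\label{eq def trace}
\langle \Tr_S^{\flat}(A\Phi^*), f \rangle := \int_{\cF} \chi(m) f(p) w(p,m)\, d\mu(p,m),
\end{equation}
if this integral converges absolutely.
\end{definition}

\subsection{The trace formula}

Let $\cO \subset M$ be a $\hat G$-orbit, and let $m \in \cO$. Since $G$-orbits are closed,
\[
\Lambda_{\cO} := \{t \in \R;\ \varphi_t(m) \in Gm\}
\]
is a closed subgroup of $\R$. It does not depend on $m$. We call $\cO$ a \emph{relative periodic orbit} if $\Lambda_{\cO} = T_{\cO}\Z$ with $T_{\cO}>0$, and a \emph{relative equilibrium} if $\Lambda_{\cO} = \R$. We give $\Lambda_{\cO}$ the Haar measure $\lambda_{\cO} := T_{\cO}\sum_{k \in \Z}\delta_{kT_{\cO}}$ in the first case, and $\lambda_{\cO} := dt$ in the second.

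For $t \in \Lambda_{\cO}$, the set $C_t := \{x \in G;\ \varphi_t(m) = xm\}$ is both a left and a right coset of the compact group $G_m$. Let $d_tx$ be its $G_m$-invariant probability measure.

\begin{lemma}\label{lem omega}
Suppose that $\Lambda_{\cO} \neq \{0\}$.
\begin{enumerate}
\item[(a)] The stabiliser $\hat G_m$ is unimodular, with Haar measure $d_tx\, d\lambda_{\cO}(t)$.
\item[(b)] The density $\omega_{\cO}$ on $\cO \cong \hat G/\hat G_m$ defined by \eqref{eq quotient} for this Haar measure satisfies $\int_{\cO}\chi\, \omega_{\cO} = 1$. It is independent of $m$.
\end{enumerate}
\end{lemma}

This lemma is proved in Subsection \ref{sec omega}. Now suppose that $\varphi$ is $S$-nondegenerate, and let
\[
\hat S_m := \{p \in \hat S;\ \Psi(p,m) = m\}.
\]
If this set is nonempty, then $\Lambda_{\cO} \neq \{0\}$. By Lemma \ref{lem criterion}(a), $m$ is a regular value of $\Psi(\,\cdot\,, m)\colon \hat S \to \cO$. So $\hat S_m$ is a manifold, with the quotient density $\nu_m := dp/\omega_{\cO}$ for the map $L$.

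\begin{theorem}[Trace formula over relative periodic orbits]\label{thm main}
Suppose that $\varphi$ is $S$-nondegenerate, and let $f$ be a test function. Choose a point $m$ in every $\hat G$-orbit $\cO \subset M$. Then $\hat S_m$ is nonempty for only countably many $\cO$, and
\begin{equation}\label{eq main}
\langle \Tr_S^{\flat}(A\Phi^*), f \rangle = \sum_{\cO} \int_{\hat S_m} f(p)\, \frac{\tr(Ax\Phi_{-t}|_{E_m})}{|\det(1-P^{\perp})|}\, d\nu_m(p).
\end{equation}
Either side converges absolutely if and only if the other does. The terms on the right do not depend on $\chi$ or on the points $m$.

If $S$ is proper and $I \subset \Rnz$ is compact, then the sets $\hat S_m \cap (S \times I)$ are compact, and are nonempty for only finitely many $\cO$. So in this case both sides always converge absolutely.
\end{theorem}

This theorem and the following two corollaries are proved in Section \ref{sec pf main}.

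\begin{corollary}\label{cor G}
Suppose that $\varphi$ is transversally nondegenerate. Then for every compact $I \subset \Rnz$, only finitely many orbits $\cO$ satisfy $\Lambda_{\cO} \cap I \neq \emptyset$. Let $f$ be a locally bounded Borel class function on $G$. For $t \in \Lambda_{\cO} \setminus \{0\}$, put
\[
c_{\cO}(t) := \int_{C_t} f(x)\, \frac{\tr(Ax\Phi_{-t}|_{E_m})}{|\det(1-P^{\perp})|}\, d_tx.
\]
Then $\psi \mapsto \langle \Tr_G^{\flat}(A\Phi^*), f \otimes \psi \rangle$ is the measure \eqref{eq intro main} on $\Rnz$.
\end{corollary}

For compact $G$, let $f$ be the conjugate character of an irreducible representation, multiplied by its dimension. Then Corollary \ref{cor G} computes the flat trace on the corresponding isotypic component.

In the next corollary, $\Gamma_l^x$ and $P^x_{\gamma}$ are as in \eqref{eq HS}, for nonconstant flow curves. We put $T_{\gamma} := \int_{I_{\gamma}}\chi(\gamma(t))\, dt$, where $I_{\gamma}$ is an interval that $\gamma$ maps bijectively onto its image. We write $M_0^x$ for the set of zeroes of $u$ fixed by $x$.

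\begin{corollary}\label{cor g}
Suppose that $\varphi$ is $g$-nondegenerate, and that the conjugacy class of $g$ is closed. Then $\Tr^{\flat}_{G/Z}(A\Phi^*)$ is a Radon measure on $\Rnz$. With $x = hgh^{-1}$, it equals the absolutely convergent integral
\begin{multline}\label{eq cor g}
\int_{G/Z} \Bigl( \sum_{l \neq 0}\sum_{\gamma \in \Gamma^x_l} \frac{\tr(Ax\Phi_{-l}|_{E_{\gamma(0)}})}{|\det(1-P^x_{\gamma})|}\, T_{\gamma}\, \delta_l \\
+ \sum_{m \in M_0^x} \chi(m)\, \frac{\tr(Ax\Phi_{-t}|_{E_m})}{|\det(1-T_m(x^{-1}\varphi_t))|}\, dt \Bigr)\, d(hZ).
\end{multline}
If the class is not closed, then the same equality holds on every test function for which \eqref{eq main} converges absolutely.
\end{corollary}

If $G$ is unimodular and $u$ has no zeroes, then \eqref{eq cor g} is the formula for $\Tr_g^{\flat}(A\Phi^*)$ in Theorem 2.28 of \cite{HS25a}.

\begin{remark}
In \cite{HS25a}, the unimodular group $G$ is only assumed to be locally compact. For connected $M$, this case reduces to the case of Lie groups. The kernel of the action on $E$ is compact, and the quotient $\bar G$ by this kernel is a Lie group acting smoothly (Chapter V of \cite{MZ55}). The integrand of the flat $g$-trace factors through $\bar G/\bar Z$, where $\bar Z$ centralises the image $\bar g$ of $g$. The push-forward of $d(hZ)$ to this space is $\bar G$-invariant. If it is locally finite, then the $g$-trace is a constant multiple of the $\bar g$-trace. Otherwise it is infinite on all nonempty open sets, and only the zero function is continuous and integrable.
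\end{remark}

Let $\mathfrak{X}(M)^G$ be the Fr\'echet space of invariant vector fields, with the topology of $C^{\infty}$-convergence on compact sets. The following result, proved in Section \ref{sec generic}, shows that Corollary \ref{cor G} applies to most flows.

\begin{theorem}\label{thm generic}
The vector fields with transversally nondegenerate flows form a dense $G_{\delta}$-subset of $\mathfrak{X}(M)^G$.
\end{theorem}

\subsection{Regularised traces}

Fix a nonnegative $\rho \in C_c^{\infty}(\R)$ with $\rho(0)>0$ and $\int_{\R^n}\rho(|v|^2)\, dv = 1$. For $0 \leq d \leq n$, put
\[
\rho_d := \int_{\R^{n-d}}\rho(|v|^2)\, dv > 0.
\]
Fix an invariant connection on $E$. For nearby points $m$ and $m'$, let $\tau(m',m)\colon E_m \to E_{m'}$ be parallel transport along the shortest geodesic. For small $\eps>0$, the kernels
\[
k_{\eps}(m',m) := \eps^{-n}\rho\bigl(\dist(m',m)^2/\eps^2\bigr)\tau(m',m)
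\]
define equivariant smoothing operators $R_{\eps}$ that approximate the identity. For \emph{any} equivariant flow, the \emph{regularised $S$-trace} is
\begin{equation}\label{eq reg}
\langle \Tr_S^{\eps}(A\Phi^*), f \rangle := \int_{\hat S \times M} \chi(m) f(p) \tr\bigl(Ax\Phi_{-t}\, k_{\eps}(\Psi(p,m),m)\bigr)\, dp\, dm.
\end{equation}
If $S$ is proper, then the integrand has compact support. For $S = G/Z$ and $f = \psi$, this is the ordinary $g$-trace of the smoothing operator $\int \psi(t)A\Phi_t^*R_{\eps}\, dt$.

\begin{theorem}\label{thm necessary}
Let $S = G$ or $S = G/Z$. Let $E = M \times \C$, with the trivial lifts and connection, and let $A = 1$. Suppose that $D$ is not surjective at a point $(s_0,t_0,m_0) \in \cF$. Then for all nonnegative $\psi \in C_c^{\infty}(\Rnz)$ with $\psi(t_0)>0$, there is a $c>0$ such that for small $\eps$,
\[
\langle \Tr_S^{\eps}(\Phi^*), \psi \rangle \geq c\, \eps^{-1/2}.
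\]
\end{theorem}

\begin{remark}
The exponent $1/2$ is optimal. Let $G$ be trivial, and let $u = (1-\cos y_1)\partial_{y_1} + \partial_{y_2}$ on $\R^2/2\pi\Z^2$. For $t$ near $2\pi$ and $|y_1| \leq \pi$, the distance from $y$ to $\varphi_t(y)$ is comparable to $y_1^2 + |t-2\pi|$. So the regularised trace near $t = 2\pi$ is $O(\eps^{-2}\cdot \eps^{1/2}\cdot \eps)$.
\end{remark}

\begin{definition}
The flow $\varphi$ is \emph{$S$-clean} if $\cF$ is a submanifold, with components of possibly different dimensions, whose tangent spaces are the spaces $\ker D$. Then $\cF_d$ denotes the union of the components on which $\im D$ has codimension $d$ in $T_mM$. We give $\cF_d$ the quotient $\mu_d$ of $dp\, dm$ by the Riemannian density on $\im D$.
\end{definition}

\begin{theorem}\label{thm clean}
Suppose that $S$ is proper and that $\varphi$ is $S$-clean. Let $f$ be a smooth test function. Then there are smooth, even functions $B_0, \ldots, B_n$ on $\R$ such that for small $\eps>0$,
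\[
\langle \Tr_S^{\eps}(A\Phi^*), f \rangle = \sum_{d=0}^n \eps^{-d}B_d(\eps), \qquad B_d(0) = \rho_d \int_{\cF_d}\chi f w\, d\mu_d.
\]
We may take $B_d = 0$ if $\cF_d$ is empty. In particular, if $\varphi$ is $S$-nondegenerate, then
\[
\langle \Tr_S^{\eps}(A\Phi^*), f \rangle = \langle \Tr_S^{\flat}(A\Phi^*), f \rangle + O(\eps^2).
\]
\end{theorem}

By Theorems \ref{thm necessary} and \ref{thm clean}, a flow is transversally nondegenerate \emph{if and only if} its scalar regularised $G$-traces stay bounded as $\eps \to 0$, for all $\psi$. The same holds for $g$-nondegeneracy and $g$-traces, if the class of $g$ is closed. The numbers \eqref{eq reg} and $B_d(0)$ do not depend on $\chi$; see Subsection \ref{sec cutoff}.

\begin{proposition}\label{prop semisimple}
Suppose that $\varphi$ is transversally nondegenerate, and that $\ker(1-\Ad(g))^2 = \ker(1-\Ad(g))$. Then $\varphi$ is $G/Z$-clean.
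\end{proposition}

All elements of a compact group, and all semisimple elements of a linear reductive group, satisfy this condition, and have closed classes and unimodular centralisers. So for a generic flow, Theorem \ref{thm clean} applies to the $g$-traces at all these elements simultaneously. The three results in this subsection are proved in Section \ref{sec degenerate}.

\subsection{Examples}

In these examples, $E$ is the trivial line bundle and $A=1$.

\begin{example}
Let $G = \SO(n)$ act on $S^n$ by rotations about the polar axis, where $n \geq 2$. Every invariant vector field vanishes at the poles. Let $u$ be the gradient of the height function. The poles are the only orbits with $\Lambda_{\cO} \neq \{0\}$, and there $P^{\perp} = e^{\pm t}x^{-1}$. For $|q|<1$, the average of $\det(1-qx)^{-1}$ over $G$ is the Hilbert series $(1-q^2)^{-1}$ of the invariant polynomials on $\R^n$. So for $f=1$, Corollary \ref{cor G} gives the measure
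\[
\frac{1+e^{-n|t|}}{1-e^{-2|t|}}\, dt.
\]
This depends on $n$, although the induced flow on $M/G = [-1,1]$ does not. So \eqref{eq intro main} is not determined by the flow on the quotient.
\end{example}

\begin{example}\label{ex diverge}
Let $G = \Z \times \Z \times \R/2\pi\Z$, with the product
\[
(a,b,c)(a',b',c') = (a+a', b+b', c+c'+ab').
\]
This is a unimodular Lie group. Let $r_c$ be rotation of $S^2$ about the polar axis by the angle $c$. Let $Y$ be the generator of these rotations, and let $V$ be the gradient of the height function on $S^2$. The action
\[
(a,b,c)\cdot (y_1,y_2,z) = (y_1+a,\ y_2+b,\ r_{c+ay_2}z)
\]
on $M = \R^2 \times S^2$ is effective, proper and cocompact. It preserves the nowhere vanishing vector field
\[
u = \sin(2\pi y_1)\partial_{y_1} + \partial_{y_2} + y_1Y + V.
\]
For $t \neq 0$, we have $\varphi_t(m) = xm$ exactly when $y_1 \in \frac12\Z$, the point $z$ is a pole, $t \in \Z$, and $x = (0,t,c)$ for some $c$. There $T_m\cO = \R u(m)$. The map $P^{\perp}$ is the direct sum of the scalar $e^{\pm 2\pi t}$ and $e^{\pm t}$ times a rotation of $T_zS^2$. So the flow is transversally nondegenerate, and $g$-nondegenerate for all $g$.

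Take $g = (0,1,0)$. Its conjugate by $(a,b,c)$ is $(0,1,a \bmod 2\pi)$. Hence $Z = \{a=0\}$ is abelian, $G/Z = \Z$, and the class of $g$ is not closed. For all conjugates $x$ of $g$, the set $\Gamma_1^x$ consists of the same lines. Their union is $G$-invariant, so $\sum_{\gamma}T_{\gamma}$ is positive, and it is independent of $x$. Also, $|\det(1-P^x_{\gamma})| \leq (1+e^{2\pi})(1+e)^2$. So the coefficient of $\delta_1$ in \eqref{eq HS} is $+\infty$, and the flat $g$-trace does not exist.

Corollary \ref{cor G} does apply. There are four relative periodic orbits, each with $T_{\cO}=1$. The average of $|1-qe^{ic}|^{-2}$ over $c$ is $|1-q^2|^{-1}$, so for $f=1$ we obtain
\[
\sum_{l \in \Z \setminus \{0\}} \coth(\pi|l|)\coth(|l|)\, \delta_l.
\]
\end{example}

\section{Proofs of properties of the flat $S$-trace}

\subsection{The nondegeneracy condition}\label{sec criterion}

We first describe the periodic set for $S = G/Z$. Put
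\[
\cF^g := \{(t,m) \in \Rnz \times M;\ \varphi_t(m) = gm\}, \qquad D^g(a,v) := a\, u(m) + (P-1)v,
\]
for $a \in \R$ and $v \in T_mM$. For a local section $hZ \mapsto h$ of $G \to G/Z$, consider the change of variables
\begin{equation}\label{eq coords}
(hZ,t,m) \mapsto (hZ,t,hm).
\end{equation}
It preserves $dp\, dm$, and $\Psi(hZ,t,hm) = hg^{-1}\varphi_t(m)$. So it locally identifies $\cF$ with $G/Z \times \cF^g$. Up to the isometry $T_mh$, it identifies $D$ with the map that is zero on $T(G/Z)$ and equals $D^g$ on $\R \times T_mM$.

\begin{proof}[Proof of Lemma \ref{lem criterion}]
The $\hat G$-orbit of $(p,m)$ lies in $\cF$, so $D(X\cdot p, X\cdot m) = 0$ for all $X$ in the Lie algebra of $\hat G$. Hence
\begin{equation}\label{eq key incl}
(P-1)T_m\cO \subset \im L \subset T_m\cO.
\end{equation}
Suppose that $D$ is surjective. Projecting to $T_mM/T_m\cO$ shows that $1-P^{\perp}$ is invertible. Let $v \in T_m\cO$, and write $v = L\eta + (P-1)v'$. Then $(P-1)v' \in T_m\cO$, so $v' \in T_m\cO$. By \eqref{eq key incl}, we get $v \in \im L$. Conversely, if the two conditions in (a) hold, then $\im D$ contains $T_m\cO$ and maps onto $T_mM/T_m\cO$. This proves (a).

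If $S=G$, then $\hat S$ is open in $\hat G$ and $\Psi(p,m) = p^{-1}\cdot m$. So $\im L = T_m\cO$, and (b) follows. For (c), note that $D^g$ is surjective if and only if $P-1$ is surjective modulo $\R u(m)$.
\end{proof}

\subsection{Restriction to the diagonal}\label{sec restr}

\begin{proof}[Proof of Proposition \ref{prop restr}]
The kernel $K$ is supported on the graph of $\Psi$, so we only need to work near a point $(p,m,m)$ with $(p,m) \in \cF$. Choose a chart around $m$ in which $dm$ is Lebesgue measure, and trivialise $E$. Then
\[
K(p,m,m') = Ax\Phi_{-t}\, \delta_0(m'-\Psi(p,m)).
\]
The map $\sigma(p,m) := \Psi(p,m)-m$ has derivative $D$ on its zero set $\cF$. So it is a submersion there, which gives the first claim.

The wave front set of $K$ lies in the conormal bundle of the graph of $\Psi$ (Example 8.2.5 in \cite{Hormander1}). At $(p,m,m)$, this consists of the covectors $(-L^*\zeta, -P^*\zeta, \zeta)$. Such a covector is conormal to $\hat S \times \Delta(M)$ if and only if $L^*\zeta = 0$ and $P^*\zeta = \zeta$. This means that $D^*\zeta = 0$, so $\zeta = 0$.

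Therefore the restriction of $K$ is defined, and its fibrewise trace is $w\, \sigma^*\delta_0$ (Theorems 6.1.2 and 8.2.4 in \cite{Hormander1}). Using the components of $\sigma$ as coordinates transverse to $\cF$, we see that $(\sigma^*\delta_0)\, dp\, dm = \mu$.
\end{proof}

\subsection{Independence of the cutoff function}\label{sec cutoff}

\begin{lemma}
Let $\beta$ be a positive, $\sigma$-finite Borel measure on $\hat S \times M$ with $y^*\beta = \theta(y)\beta$ for all $y \in G$. Then $\int \chi(m)\, d\beta$ is the same for all cutoff functions $\chi$.
\end{lemma}
\begin{proof}
For cutoff functions $\chi_1$ and $\chi_2$, Tonelli's theorem gives
\[
\begin{split}
\int \chi_1\, d\beta &= \int_G\int \chi_1(m)\chi_2(ym)\, d\beta\, dy \\
&= \int \chi_2(m)\int_G \chi_1(y^{-1}m)\theta(y)^{-1}\, dy\, d\beta = \int \chi_2\, d\beta. \qedhere
\end{split}
\]
\end{proof}

The measures $dp\, dm$ and $\mu_d$ transform in this way. Apart from $\chi$, the integrands in \eqref{eq reg} and in $B_d(0)$ are $G$-invariant. Splitting them into nonnegative invariant parts shows that these integrals do not depend on $\chi$.

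\section{Proof of the trace formula}\label{sec pf main}

\subsection{Densities on orbits}\label{sec omega}

\begin{proof}[Proof of Lemma \ref{lem omega}]
The projection $\hat G_m \to \Lambda_{\cO}$ is a surjective homomorphism of Lie groups, with fibres $C_t \times \{t\}$ and compact kernel. Left and right translations permute the fibres and preserve their probability measures. They induce translations of $\Lambda_{\cO}$. This proves (a).

Let $b$ be the indicator function of $[0,T)$ divided by $T$, where $T = T_{\cO}$ for a relative periodic orbit and $T=1$ for a relative equilibrium. Then $\int b(t+t')\, d\lambda_{\cO}(t') = 1$ for all $t$. Apply \eqref{eq quotient} to the groups $\hat G_m < \hat G$ and the function
\[
F(x,t) := \chi(x\varphi_{-t}(m))\, b(t).
\]
The left hand side is $\int b(t)\, dt = 1$. The inner integral on the right, at $\hat x \in \hat G$, is $\chi(\hat x\cdot m)$. So $\int_{\cO}\chi\, \omega_{\cO} = 1$. Together with the transformation rule
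\begin{equation}\label{eq omega transf}
(y,t)^*\omega_{\cO} = \theta(y)\, \omega_{\cO},
\end{equation}
this determines $\omega_{\cO}$ without reference to $m$.
\end{proof}

\subsection{The contribution of one orbit}

In the rest of this section, $\varphi$ is $S$-nondegenerate. Let $\cO$ be a $\hat G$-orbit, with its manifold structure as a homogeneous space. Suppose that $\cF_{\cO} := \cF \cap (\hat S \times \cO)$ is nonempty.

\begin{lemma}\label{lem open}
The set $\cF_{\cO}$ is open in $\cF$. The projection $\cF_{\cO} \to \cO$ is a submersion with fibres $\hat S_m$, and on these fibres
\begin{equation}\label{eq disintegrate}
\mu/\omega_{\cO} = \frac{\nu_m}{|\det(1-P^{\perp})|}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem criterion}(a), the map $(p,m) \mapsto (\Psi(p,m),m)$ from $\hat S \times \cO$ to $\cO \times \cO$ is a submersion at the points of $\cF_{\cO}$. So $\cF_{\cO}$, the preimage of the diagonal, is a submanifold of $\hat S \times \cO$ of dimension $\dim \hat S$. Its inclusion into $\cF$ is an injective immersion between manifolds of equal dimension. Hence it is an open embedding.

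Fix $(p,m) \in \cF_{\cO}$. Let $e$ be a basis of $\ker L = T_p\hat S_m$. Let $b$ be a basis of $T_m\cO$, and extend it to a basis $(b,c)$ of $T_mM$. Since $\im L = T_m\cO$, there are tuples $\eta$ and $\zeta$ of vectors in $T_p\hat S$ with
\[
L\eta = b, \qquad L\zeta = (1-P)b.
\]
The vectors $(e,0)$ and $(\zeta,b)$ form a basis of $\ker D$. In particular, $\cF_{\cO} \to \cO$ is a submersion.

Adding the vectors $(\eta,0)$ and $(0,c)$ gives a basis of $T_p\hat S \times T_mM$. Because $(e,\eta)$ is a basis of $T_p\hat S$, the density $dp\, dm$ has the value $dp(e,\eta)\, dm(b,c)$ on this basis. The map $D$ sends the added vectors to $b$ and $(P-1)c$, and
\[
dm(b,(P-1)c) = |\det(1-P^{\perp})|\, dm(b,c).
\]
Therefore
\[
\mu\bigl((e,0),(\zeta,b)\bigr) = \frac{dp(e,\eta)}{|\det(1-P^{\perp})|} = \frac{\nu_m(e)\, \omega_{\cO}(b)}{|\det(1-P^{\perp})|},
\]
which is \eqref{eq disintegrate}.
\end{proof}

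\begin{lemma}\label{lem one orbit}
Let $F \geq 0$ be a $\hat G$-invariant Borel function on $\cF_{\cO}$. Then for all $m \in \cO$,
\begin{equation}\label{eq one orbit}
\int_{\cF_{\cO}}\chi F\, d\mu = \int_{\hat S_m}\frac{F(p,m)}{|\det(1-P^{\perp})|}\, d\nu_m(p).
\end{equation}
\end{lemma}
\begin{proof}
Denote the right hand side by $J(m)$. By Lemma \ref{lem open} and Tonelli's theorem, the left hand side is $\int_{\cO}\chi J\, \omega_{\cO}$.

An element $\hat y = (y,t') \in \hat G$ maps $\hat S_m$ onto $\hat S_{\hat y m}$. It multiplies both $dp$ and $\omega_{\cO}$ by $\theta(y)$; see \eqref{eq omega transf}. Since $\Psi$ is equivariant, it follows that $\hat y$ maps $\nu_m$ to $\nu_{\hat ym}$. It also intertwines the maps $P^{\perp}$ at corresponding points. So $J$ is constant, and the claim follows from Lemma \ref{lem omega}(b).
\end{proof}

\subsection{Proofs of Theorem \ref{thm main} and its corollaries}

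\begin{proof}[Proof of Theorem \ref{thm main}]
By Lemma \ref{lem open}, the sets $\cF_{\cO}$ partition $\cF$ into open sets. So only countably many are nonempty. The function $fw$ is $\hat G$-invariant, because $A$ commutes with the action of $\hat G$ on $E$. Summing \eqref{eq one orbit} over $\cO$, with $F = |fw|$, gives the claim about absolute convergence. Doing the same for the positive and negative parts of the real and imaginary parts of $fw$ gives \eqref{eq main}. Each term is independent of $m$ by \eqref{eq one orbit}, and independent of $\chi$ because $\nu_m$ is.

Now let $S$ be proper, and let $I \subset \Rnz$ and $Q \subset M$ be compact. If $(s,t,m) \in \cF$ with $t \in I$ and $m \in Q$, then $j(s)Q$ meets the compact set $\varphi_I(Q)$. By properness of the action and of $j$, the set $\cF \cap (S \times I \times Q)$ is compact. Taking $Q = \{m\}$, we see that $\hat S_m \cap (S \times I)$ is compact. Taking $Q = \supp \chi$, we obtain a compact set that meets only finitely many of the sets $\cF_{\cO}$. Every $G$-orbit meets $\supp \chi$, so all other sets $\cF_{\cO}$ are disjoint from $S \times I \times M$.
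\end{proof}

\begin{proof}[Proof of Corollary \ref{cor G}]
For $S=G$, we have $\hat S_m = \{(x,t) \in \hat G_m;\ t \neq 0\}$ and $\Psi(p,m) = p^{-1}\cdot m$. Inversion in $\hat G$ turns $dp$ into $dx\, dt$, and turns $\Psi(\,\cdot\,,m)$ into the quotient map $\hat G \to \hat G/\hat G_m$. By \eqref{eq quotient}, $\nu_m$ is therefore the image under inversion of the Haar measure $d_tx\, d\lambda_{\cO}(t)$. As $\hat G_m$ is unimodular, $\nu_m$ equals this measure. Now apply Theorem \ref{thm main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor g}]
The claims about convergence follow from Theorem \ref{thm main}. In the coordinates \eqref{eq coords}, we have $\mu = d(hZ) \otimes \mu^g$. Here $\mu^g = (dt\, dm)/dm$ is the quotient density for $D^g$ on the closed, one-dimensional submanifold $\cF^g \subset \Rnz \times M$. We compute it at a point $(l,m)$.

If $u(m) \neq 0$, then the component of $\cF^g$ through $(l,m)$ is $\{l\} \times \im \gamma$, for the flow curve $\gamma$ through $m$. Extend $u = u(m)$ to a basis $(u,c)$ of $T_mM$. The map $D^g$ sends $(1,0)$ to $u$, and $(0,c)$ to $(P-1)c$. Hence
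\[
\mu^g(0,u) = \frac{dm(u,c)}{dm(u,(P-1)c)} = \frac{1}{|\det(1-P^g_{\gamma})|}.
\]
If $u(m) = 0$, then $gm = m$, and $\cF^g$ coincides with $\Rnz \times \{m\}$ near $(l,m)$. There $\mu^g = |\det(1-P)|^{-1}dt$.

Integrating first over the fibres of $\cF \to G/Z$ in \eqref{eq def trace} now gives \eqref{eq cor g}.
\end{proof}

\section{Degenerate flows}\label{sec degenerate}

\subsection{A lower bound}

Let $G'$ be a Lie group with a smooth homomorphism to $G$, so that $B := G' \times \R$ acts on $M$. Let $m_0 \in M$. Its stabiliser $H := B_{m_0}$ acts linearly on $N := T_{m_0}M/T_{m_0}(Bm_0)$. Volumes below refer to arbitrary fixed smooth positive densities.

\begin{lemma}\label{lem volume}
Suppose that an element $b_0 = (x_0,t_0) \in H$ with $t_0 \neq 0$ fixes a nonzero vector $v_0 \in N$. Then for every neighbourhood $U$ of $(b_0,m_0)$ in $B \times M$, there is a $c>0$ such that for small $\eps$, the set
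\[
\{(b,m) \in U;\ \dist(b^{-1}m,m) \leq \eps\}
\]
has volume at least $c\, \eps^{n-1/2}$.
\end{lemma}
\begin{proof}
Put $k := \dim N$, and let $\kh$ be the Lie algebra of $H$. We first find a large set of solutions of the linear equation $hv=v$, and then transfer it to $B \times M$.

The orbit $Hv_0$ is bounded. Indeed, for $h = (x,t) \in H$, write $t = it_0+r$ with $i \in \Z$ and $|r| \leq |t_0|$. Then $hv_0 = hb_0^{-i}v_0$, and $hb_0^{-i}$ is of the form $(x',r)$. Since $G$ acts isometrically, this element acts on $N$ with norm at most $\|T_{m_0}\varphi_{-r}\|$, which is bounded in $r$. It follows that $v_0 \notin \kh v_0$, because $Wv_0 = v_0$ would imply $e^{aW}v_0 = e^av_0$ for all $a \in \R$.

Let $\mathfrak{r}$ be a complement in $\kh$ to the Lie algebra of $H_{v_0}$. Because $v_0 \notin \kh v_0$, the map
\[
\mathfrak{r} \times (0,\infty) \times H_{v_0} \to H \times N, \qquad (W,a,h') \mapsto (e^Wh'e^{-W},\ a\, e^Wv_0),
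\]
is an immersion at $(0,1,b_0)$. So there is a submanifold $\Sigma \subset H \times N$ through $(b_0,v_0)$, of dimension $\dim H+1$, on which $hv = v$. It has codimension $k-1$. Let $\Sigma_{\eps}$ be the $\sqrt{\eps}$-neighbourhood of a small compact neighbourhood of $(b_0,v_0)$ in $\Sigma$. Then $\Sigma_{\eps}$ has volume at least $c\, \eps^{(k-1)/2}$. For $(h,v) \in \Sigma_{\eps}$, we have $|v| \leq C$ and $|h^{-1}v-v| \leq C\sqrt{\eps}$. Hence the set
\[
\Sigma'_{\eps} := \{(h,\sqrt{\eps}\, v);\ (h,v) \in \Sigma_{\eps}\}
\]
has volume at least $c\, \eps^{k-1/2}$, and its points $(h,v)$ satisfy
\begin{equation}\label{eq linear est}
|h^{-1}v-v| + |v|^2 \leq C\eps.
\end{equation}

Now let $\kq$ be a complement to $\kh$ in the Lie algebra of $B$, so $\dim \kq = n-k$. Choose a smooth map $\iota\colon N \to M$ with $\iota(0) = m_0$, whose derivative at $0$ is a right inverse of $T_{m_0}M \to N$. Then $(X,v) \mapsto e^X\iota(v)$ is a diffeomorphism from a neighbourhood of $0$ in $\kq \times N$ to a neighbourhood of $m_0$. For $h \in H$ near $b_0$ and small $v$, write
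\[
h^{-1}\iota(v) = e^{\xi(h,v)}\iota(F(h,v)).
\]
Then $\xi(h,0) = 0$ and $F(h,v) = h^{-1}v + O(|v|^2)$. Define a map $(X,v,h,Y) \mapsto (b,m)$ near $(0,0,b_0,0) \in \kq \times N \times H \times \kq$ by
\[
m = e^X\iota(v), \qquad b^{-1} = e^Xe^Ye^{-\xi(h,v)}h^{-1}e^{-X}.
\]
It is a local diffeomorphism, because $(X,v) \mapsto m$ and $(h,Y) \mapsto e^Yh^{-1}$ are. In these coordinates, $b^{-1}m = e^Xe^Y\iota(F(h,v))$. Therefore
\[
\dist(b^{-1}m,m) \leq C\bigl(|Y| + |h^{-1}v-v| + |v|^2\bigr).
\]
Let $X$ range over a small fixed ball, let $|Y| \leq \eps$, and let $(h,v) \in \Sigma'_{\eps}$. This gives a subset of $U$ of volume at least $c\, \eps^{n-k}\eps^{k-1/2}$. By \eqref{eq linear est}, we have $\dist(b^{-1}m,m) \leq C\eps$ on this subset. Rescaling $\eps$ by a constant finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm necessary}]
After translating the given point by an element of $G$, we may assume that $\chi(m_0)>0$. The integrand in \eqref{eq reg} is nonnegative. There is a $c>0$ such that it is at least $c\, \eps^{-n}$ at all points near $(s_0,t_0,m_0)$ where $\dist(\Psi(p,m),m) \leq c\, \eps$. So it is enough to show that these points form a set of volume at least a constant times $\eps^{n-1/2}$.

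If $S=G$, then $P^{\perp}$ has a nonzero fixed vector by Lemma \ref{lem criterion}(b). So Lemma \ref{lem volume} applies with $G' = G$ and $b_0 = (s_0,t_0)$.

If $S = G/Z$, write $s_0 = h_0Z$ and use the coordinates \eqref{eq coords}. In these, the distance is $\dist(g^{-1}\varphi_t(m),m)$, independently of $h$. Let $G' = \Z$, with $1$ mapped to $g$. By Lemma \ref{lem criterion}(c), Lemma \ref{lem volume} applies to $b_0 = (1,t_0)$ and the point $h_0^{-1}m_0$. Taking the product with a fixed neighbourhood of $h_0Z$ gives the required set.
\end{proof}

\subsection{Clean flows}

\begin{proof}[Proof of Theorem \ref{thm clean}]
Let $f$ be supported in $S \times I$. By properness of $j$ and of the action, and completeness of $M$, the points with $t \in I$, $m \in \supp \chi$ and $\dist(\Psi(p,m),m) \leq 1$ form a compact set. So for small $\eps$, the integrand in \eqref{eq reg} is supported in any given neighbourhood of the compact set $\cF \cap (S \times I \times \supp \chi)$. By a finite partition of unity, it is enough to compute the contribution of a small neighbourhood of a point in $\cF_d$.

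There we choose coordinates $(y,z)$ with $z \in \R^{n-d}$, such that $\cF = \{z=0\}$. Write $dp\, dm = J(y,z)\, dy\, dz$. In a local orthonormal frame of $TM$,
\[
\sigma(p,m) := \exp_m^{-1}(\Psi(p,m))
\]
is a smooth map to $\R^n$. It satisfies $|\sigma| = \dist(\Psi(p,m),m)$, and its derivative on $\cF$ is $D$. Hence $\sigma(y,z) = C(y,z)z$ for a smooth function $C$ with values in the $n \times (n-d)$ matrices. Since $\varphi$ is clean, $C_y := C(y,0)$ is injective, and
\[
\mu_d = J(y,0)\det(C_y^TC_y)^{-1/2}\, dy.
\]
After shrinking the neighbourhood, we have $|C(y,z)v| \geq c|v|$ for all $v$.

The contribution of this neighbourhood is
\[
\eps^{-n}\int a(y,z)\rho\bigl(|\sigma|^2/\eps^2\bigr)\, dy\, dz = \eps^{-d}\int a(y,\eps v)\rho\bigl(|C(y,\eps v)v|^2\bigr)\, dy\, dv.
\]
Here $a$ is smooth and compactly supported. At $z=0$, it equals $\chi fwJ$ times a function from the partition of unity. In the last integral, $v$ is bounded on the support of the integrand, uniformly in $\eps$. So this integral is a smooth function of $\eps \in \R$. The substitution $v \mapsto -v$ shows that it is even. Its value at $\eps=0$ is
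\[
\rho_d\int a(y,0)\det(C_y^TC_y)^{-1/2}\, dy.
\]
Let $B_d$ be the sum of these functions over the chosen neighbourhoods of points in $\cF_d$. This proves the expansion. For the last claim, note that $\rho_0 = 1$, and that $\cF = \cF_0$ and $\mu = \mu_0$ for nondegenerate flows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop semisimple}]
By \eqref{eq coords}, it is enough to show that $\cF^g$ is a submanifold with tangent spaces $\ker D^g$. Let $(t,m) \in \cF^g$, and let $\cO = \hat Gm$. By assumption, $\kg = \kz \oplus \kq$, where $\kz$ is the Lie algebra of $Z$, and $1-\Ad(g^{-1})$ is invertible on $\kq := \im(1-\Ad(g))$. We have $P(X\cdot m) = (\Ad(g^{-1})X)\cdot m$ for $X \in \kg$. So
\[
T_m\cO = \bigl(\kz\cdot m + \R u(m)\bigr) \oplus \kq\cdot m,
\]
where $P-1$ is zero on the first summand and invertible on the second.

Suppose that $a\, u(m) + (P-1)v = 0$. Then $v \in T_m\cO$, because $1-P^{\perp}$ is invertible. The decomposition now implies that $a\, u(m) = 0$ and $v \in \kz\cdot m + \R u(m)$. So $\ker D^g$ is the tangent space of an immersed submanifold $Y$ contained in $\cF^g$. Namely, $Y = \{t\} \times (Z \times \R)m$ if $u(m) \neq 0$, and $Y = \Rnz \times Zm$ if $u(m) = 0$.

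In a chart, compose the map $(t',m') \mapsto g^{-1}\varphi_{t'}(m')-m'$ with a linear projection onto $\im D^g$. The result is a submersion near $(t,m)$. Its zero set is a submanifold of the same dimension as $Y$, and it contains $\cF^g \supset Y$. So near $(t,m)$, the set $\cF^g$ equals this submanifold, whose tangent space at $(t,m)$ is $\ker D^g$.
\end{proof}

\section{Generic equivariant flows}\label{sec generic}

We use two known results. The first is the orbit type stratification of a proper action (Sections 2.6 and 2.7 of \cite{DK00}). The connected components $\Sigma$ of the subsets of $M/G$ of fixed orbit type form a locally finite partition of $M/G$ into manifolds. The preimage $M_{\Sigma}$ of $\Sigma$ is a locally closed, invariant submanifold of $M$, so it has an invariant tubular neighbourhood. The map $M_{\Sigma} \to \Sigma$ is a submersion. An equivariant flow preserves stabilisers, and hence every set $M_{\Sigma}$. So $u$ induces a vector field $\bar u$ on $\Sigma$.

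The second is the Kupka--Smale theorem \cite{Peixoto67}. On a closed manifold, the vector fields whose zeroes and closed orbits are all hyperbolic are dense in the $C^{\infty}$-topology. Such a vector field has only countably many zeroes and closed orbits.

In this section, $S=G$. Let $Q \subset M_{\Sigma}$ and $I \subset \Rnz$ be compact. Let $\cU_{Q,I}$ be the set of $u \in \mathfrak{X}(M)^G$ for which $D$ is surjective at all $(x,t,m) \in \cF$ with $t \in I$ and $m \in Q$. The set in Theorem \ref{thm generic} is the intersection of countably many sets $\cU_{Q,I}$. By Baire's theorem, the following lemma therefore implies Theorem \ref{thm generic}.

\begin{lemma}
The set $\cU_{Q,I}$ is open and dense in $\mathfrak{X}(M)^G$.
\end{lemma}
\begin{proof}
Suppose that $u_i \to u$, and that for $u_i$ the map $D$ is not surjective at a periodic point $(x_i,t_i,m_i) \in G \times I \times Q$. The flows converge in $C^1$ on compact sets, and the action is proper. So a subsequence of these points converges to a periodic point for $u$, at which $D$ is not surjective. Hence $\cU_{Q,I}$ is open.

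To prove density, fix $u$. We perturb it first along $M_{\Sigma}$, and then in the normal directions. Choose compact domains $\Omega$ and $\Omega'$ in $\Sigma$ with smooth boundaries, with $\Omega$ in the interior of $\Omega'$. We take $\Omega$ so large that every trajectory of $\bar u$ that starts in the image of $Q$ stays in the interior of $\Omega$ for $|t| \leq \max_{t' \in I}|t'|$. The same is then true for all vector fields near $u$.

Identify an invariant tubular neighbourhood of $M_{\Sigma}$ with a neighbourhood of the zero section in its normal bundle $\mathcal{N}$. Lift vector fields horizontally from $\Sigma$ to $M_{\Sigma}$, and then to $\mathcal{N}$ by an invariant connection, and multiply by an invariant bump function. This gives a continuous linear map that lifts vector fields on $\Sigma$ supported in $\Omega'$ to elements of $\mathfrak{X}(M)^G$. Similarly, cutting off the Euler vector field of $\mathcal{N}$ gives an $R \in \mathfrak{X}(M)^G$ that vanishes on $M_{\Sigma}$ and equals the Euler vector field near the part of $M_{\Sigma}$ over $\Omega$.

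Extend $\bar u|_{\Omega'}$ to the double of $\Omega'$, and apply the Kupka--Smale theorem there. Multiply the perturbation by a fixed function that is supported in the interior of $\Omega'$ and equals $1$ near $\Omega$, and lift it to $M$. We obtain a vector field $u'$ arbitrarily close to $u$, such that the zeroes and closed orbits of $\bar u'$ contained in $\Omega$ are hyperbolic and countable in number. Let $\varphi'$ be its flow, and put
\[
u_a := u' + aR, \qquad a \in \R.
\]
All the vector fields $u_a$ have the same flow on $M_{\Sigma}$.

Let $(x,t,m) \in G \times I \times Q$ be periodic, and let $\cO$ be the orbit of $m$. The image $\bar m \in \Sigma$ of $m$ is a zero of $\bar u'$ or lies on a closed orbit contained in $\Omega$. So only countably many $\cO$ occur. For the flow of $u_a$, the map $P^{\perp}$ preserves the subspace
\[
T_mM_{\Sigma}/T_m\cO \cong T_{\bar m}\Sigma/\R\bar u'(\bar m).
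\]
It acts there by the linearised time $t$ flow of $\bar u'$. By hyperbolicity, $1$ is not an eigenvalue on this subspace. On the quotient $\mathcal{N}_m$, the map $P^{\perp}$ acts as $e^{at}P'$, where $P'$ is induced by $x^{-1}\varphi'_t$. This is because $R$ vanishes along the trajectory and has the identity as its normal linearisation.

Suppose that $e^{at}P'$ fixes a nonzero $v \in \mathcal{N}_m$. In the invariant norm on $\mathcal{N}$, we then have $\|T\varphi'_{kt}v\| = e^{-akt}\|v\|$ for all $k \in \Z$. The linearised flow is uniformly bounded on bounded time intervals, so
\[
\lim_{r \to \infty} r^{-1}\log \|T\varphi'_rv\| = -a.
\]
Vectors in $\mathcal{N}_m$ for which this limit has distinct values are linearly independent. So it takes at most $n$ values, and the set of these values is the same at all points of $\cO$. Thus every orbit $\cO$ excludes at most $n$ values of $a$.

By Lemma \ref{lem criterion}(b), we conclude that $u_a \in \cU_{Q,I}$ for all $a$ outside a countable set. Since $u_a \to u'$ as $a \to 0$, the set $\cU_{Q,I}$ is dense.
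\end{proof}

\end{document}
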